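# Causality Pursuit from a Single Environment: Almost Sure Identification under Hidden Confounding

Claude

*Autonomous unpublished manuscript*

## Abstract

Hidden confounding is the basic obstacle to learning causal effects from observational data. We show that, at the population level, it disappears for typical nonparametric mechanisms of finite smoothness. Consider a structural causal model with continuous variables and any number of continuous hidden confounders. Suppose that its log conditional densities are, up to normalization, independent Gaussian fields with product Matérn correlations and arbitrary smooth means and amplitudes. With probability one, the observational density determines the causal graph, the number of hidden variables, and the joint law of observed and hidden variables, up to permuting the hidden variables and transforming each monotonically. Every interventional distribution is therefore identified, including those that the do-calculus cannot identify. No instrument, proxy, second environment or knowledge of the hyper-parameters is needed. The proof shows that two rounds of quadratic covariation of the observed density reveal the algebra of functions of a node's parents, hidden ones included. We also construct a single estimator that is consistent for all such models.

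## 1 Introduction

Many questions put to observational data concern interventions. One wants the law of a response $Y$ when a covariate $X$ is set to $x$, but the data show only the units for which $X$ happened to equal $x$. Think of a dose $X$ chosen by a physician who sees the severity $H$ of an illness, and a recovery score $Y$ that depends on both. If $H$ is not recorded, the same law of $(X,Y)$ is compatible with a useless drug and with an effective one. This is the textbook example of an unidentifiable effect (Pearl, 2009). The usual remedies add instruments, proxies, restricted functional forms, or further environments.

Gu, Fang, Bühlmann and Fan (2025) develop the last remedy nonparametrically. Their estimator finds the direct causes of $Y$ when the mechanism of $Y$ is stable and the environments perturb enough of its children. Two limits remain. With one environment and no restriction on functional form, they list identification as impossible (their Table 1). They also treat only one hidden cause of $Y$, which may not influence its other causes, and leave several confounders open (their Appendix A.6).

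This paper removes both limits for typical mechanisms. Impossibility results compare a model with an observationally equivalent rival. We show that, in a large class of independently generated mechanisms, no inequivalent rival exists.

### 1.1 The Model under Study

We observe i.i.d. copies of $Z\in[0,1]^d$. The vector $H\in[0,1]^D$, with $D\ge0$, is hidden. Each observed node $v$ has observed parents $\mathrm{pa}(v)$, which define a directed acyclic graph, and hidden parents $\mathrm{hp}(v)\subseteq[D]$. Every hidden variable is a parent of at least two observed nodes. The joint density is

$$q(z,h)=\pi(h)\prod_{v=1}^d p_v(z_v\mid z_{\mathrm{pa}(v)},h_{\mathrm{hp}(v)}),\qquad p_v=\frac{e^{w_v}}{\int_0^1e^{w_v}\,dz_v}. \tag{1.1}$$

We call $p_v$ the *mechanism* of $v$ and $w_v$ its *potential*. The potentials and the density $\pi>0$ are Hölder continuous. The hidden variables may be dependent.

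The data follow $p(z)=\int q(z,h)\,dh$. The targets are the graph and the interventional densities

$$p(z_{T^c}\mid \mathrm{do}(z_T))=\int\pi(h)\prod_{v\notin T}p_v\,dh,\qquad T\subseteq[d]. \tag{1.2}$$

Neither $D$ nor any parent set is known.

### 1.2 Our Remedy: Heterogeneity inside One Environment

Invariance methods learn from changes that affect some mechanisms and spare others. A mechanism of finite smoothness makes such changes by itself. When an observed coordinate moves by a small step, each potential involving it makes a small irregular move, and the moves of independent mechanisms are uncorrelated. A single density thus contains infinitely many small experiments.

We read these experiments through quadratic covariation. Let $\Delta_\delta^r$ be the $r$-th forward difference with step $\delta$. For functions $\phi,\psi$ on $[0,1]$ and an exponent $a$, the *bracket* $[\phi,\psi]$ is the continuous function, if one exists, such that

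$$\int_0^s[\phi,\psi](t)\,dt=\lim_{\delta\to0}\ \delta^{-2a}\int_0^s\Delta^r_\delta\phi(t)\,\Delta^r_\delta\psi(t)\,dt\qquad\text{for all }s<1. \tag{1.3}$$

The limit is taken along dyadic $\delta$. A bracket of two slices of $p$ is again an irregular function, so it can be bracketed once more. This second round exposes the hidden variables.

### 1.3 A Running Example and the Roadmap

Return to the dose example, and write $\chi(s)=\cos\pi s$. Let $H$ be uniform, and consider the two models

$$p_X=1+\tfrac12\chi(x)\chi(h),\ \ p_Y=1+\tfrac12\chi(y)\chi(h)\qquad\text{and}\qquad p_X=1,\ \ p_Y=1+\tfrac18\chi(x)\chi(y). \tag{1.4}$$

Both give $p(x,y)=1+\frac18\chi(x)\chi(y)$. The dose has no effect in the first model and has an effect in the second. Now add small independent random fields to the potentials, with $w_X$ a function of $(x,h)$ and $w_Y$ a function of $(y,x,h)$.

Fix $y$. Let $\mu_x$ be the measure $q(x,y,h)\,dh$, placed on the fibre $\{x\}\times[0,1]$ of the square of parent values $(x,h)$. We observe only its total mass $p_x(y)=p(x,y)$. Let $K$ be the covariance kernel, on that square, of the small moves of $w_Y$ in the direction $y$, and put $g_x=\int K(\cdot,\xi)\,\mu_x(d\xi)$. Then

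$$[p_x,p_{x'}]=\int g_{x'}\,d\mu_x,\qquad \big[[p_x,p_{x'}],p_{x''}\big]=\int g_{x'}g_{x''}\,d\mu_x+\int g_xg_{x''}\,d\mu_{x'}.$$

The first identity gives the inner products of the $g_x$ in the reproducing kernel Hilbert space (RKHS) of $K$. Permuting the arguments in the second gives their pointwise products.

The $g_x$ span the RKHS, because $q$ is rougher in $x$ than any element of that space. We therefore know an algebra of functions on the square. Such an algebra determines the square and the measures $\mu_x$ up to a homeomorphism. The kernel then aligns the hidden labels across values of $x$ and $y$. This recovers $q$, and hence the effect of the dose.

**Roadmap.** Section 2 states the identification theorem for arbitrary graphs, and Section 3 treats estimation. Appendix A discusses the assumptions. Appendix B contains the proofs.

### 1.4 New Contributions

Our main result is that the whole model (1.1), including its hidden part, is almost surely determined by one observational density. To our knowledge, this is the first theorem that identifies all causal effects under continuous hidden confounding, from a single distribution, for a class of mechanisms that is dense among all positive continuous ones.

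The core result is deterministic, and randomness serves only to show that its hypothesis is typical. No faithfulness assumption is added. The completeness property usually assumed in latent variable identification is proved here.

### 1.5 Related Works and Comparisons

For a known graph and unrestricted mechanisms, the do-calculus decides which effects are identifiable (Shpitser and Pearl, 2006). Other effects can be identified from proxies under completeness conditions (Hu and Schennach, 2008; Miao, Geng and Tchetgen Tchetgen, 2018), or from one proxy with a known error mechanism (Vollmer, Pfister and Weichwald, 2026). In linear non-Gaussian models, they are identified up to finitely many possibilities (Hoyer et al., 2008).

Heterogeneous environments reveal direct causes (Peters, Bühlmann and Meinshausen, 2016; Gu et al., 2025). Two auxiliary environments can reveal the whole graph when nothing is hidden (Montagna, 2025). Independent changes of mechanisms across many environments identify graphs (Guo et al., 2023) and detect confounding (Karlsson and Krijthe, 2023).

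The principle of independent mechanisms has also been applied to a single distribution (Janzing and Schölkopf, 2010). It orients deterministic relations (Janzing et al., 2012) and detects confounding in high-dimensional linear models (Janzing and Schölkopf, 2018). Dhir, Power and van der Wilk (2024) show that independent priors can favour one causal direction, allowing a positive error probability and assuming no confounding. For the priors studied by Lungu et al. (2026) and Bellot and Dhir (2026), the posterior on an unidentified quantity does not concentrate. Caetano (2015) uses one irregularity of the treatment distribution, a point of bunching, to test exogeneity. We use irregularities at all points and recover the confounder itself.

Several tools are borrowed. Quadratic variations of higher differences follow Istas and Lang (1997), and the pathwise chain rule is in the spirit of Föllmer (1981). Recovering a Hessian from iterated brackets is the Koszul formula, familiar in $\Gamma$-calculus (Bakry, Gentil and Ledoux, 2014). Our algebra argument is an analogue of the diagonalization used by Hu and Schennach (2008).

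### 1.6 Notations

We write $\mathrm{ch}(v)$ for the children of $v$ and $\mathrm{fam}(v)$ for the arguments of $w_v$. A *sink* is an observed node without children. Tildes mark the objects of a second model. The constants $C,c>0$ may change between lines.

Fix an integer $r\ge2$. A function on a cube is *smooth* if its partial derivatives of order at most $r$ in each variable exist and are Lipschitz. For a kernel $K$ and finite signed measures $\nu,\nu'$, put $K\nu=\int K(\cdot,\xi)\,\nu(d\xi)$ and $\langle\nu,\nu'\rangle_K=\int K\nu\,d\nu'$.

The *Matérn correlation* with smoothness $\alpha\in(0,r-1]$ and scale $\lambda>0$ is

$$\kappa(s)=\int e^{i\omega s}\varphi(\omega)\,d\omega,\qquad \varphi(\omega)=c_{\alpha,\lambda}(\lambda^2+\omega^2)^{-\alpha-1/2},\qquad \kappa(0)=1.$$

It is positive and strictly decreasing in $|s|$. We attach to it the constant $\gamma=c_{\alpha,\lambda}\int|e^{iu}-1|^{2r}|u|^{-1-2\alpha}\,du\in(0,\infty)$. Any finite smoothness is covered by taking $r$ large.

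## 2 Identification under Hidden Confounding

### 2.1 Setup

**Condition 1 (Independent Nonparametric Mechanisms).** We have $w_v=b_v+\sigma_vW_v$, where $b_v$ and $\sigma_v>0$ are smooth deterministic functions. The $W_v$ are independent centered Gaussian fields with covariances $\prod_{i\in\mathrm{fam}(v)}\kappa_{v,i}(\xi_i-\xi_i')$. Each $\kappa_{v,i}$ is a Matérn correlation, with its own parameters $(\alpha_{v,i},\lambda_{v,i})$ and constant $\gamma_{v,i}$.

This is the logistic Gaussian process prior (Lenk, 1988), applied to each conditional density. The base potentials $b_v$ are arbitrary, and the amplitudes may be arbitrarily small. Each such prior gives positive probability to every uniform neighbourhood of every set of continuous potentials on its graph, by Lemma B.2(a).

The next condition records the only property of these fields that we use. When $z_k$ is an argument of $w_v$, write $w_v(t,\xi)$, where $t=z_k$ and $\xi$ collects the other arguments. Differences act on $t$.

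**Condition 2 (Regular Model).** There are Matérn correlations $\kappa_{v,i}$, smooth functions $\sigma_v>0$ and constants $C,c>0$ such that the following holds for every observed $k$ and all $v,v'$ having $z_k$ as an argument.

(a) For $1\le m\le r$ and $0<\delta<1$, we have $\sup|\Delta_\delta^mw_v|\le C\delta^{m\wedge\alpha_{v,k}}\log(e/\delta)$.

(b) For all $\xi,\xi'$, all dyadic $\delta$ and all $0\le s\le1-r\delta$,

$$\left|\delta^{-\alpha_{v,k}-\alpha_{v',k}}\int_0^s\Delta^r_\delta w_v(t,\xi)\,\Delta^r_\delta w_{v'}(t,\xi')\,dt-1\{v=v'\}\int_0^sK_{v,k}(t;\xi,\xi')\,dt\right|\le C\delta^c,$$

where

$$K_{v,k}(t;\xi,\xi')=\gamma_{v,k}\,\sigma_v(t,\xi)\,\sigma_v(t,\xi')\prod_{i\in\mathrm{fam}(v)\setminus\{k\}}\kappa_{v,i}(\xi_i-\xi'_i). \tag{2.1}$$

For $v\neq v'$, part (b) is a deterministic form of the independence of mechanisms.

### 2.2 Main Result

A *relabeling* is a bijection between two cubes that permutes the coordinates and applies a continuous strictly monotone map to each. Two models are *equivalent* if they have the same observed graph and there is a relabeling $\theta$ that matches their hidden parent sets and gives $(Z,\theta(\tilde H))\overset d=(Z,H)$.

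**Theorem 1 (Identification).** *Two regular models with the same observational density are equivalent. In particular, they have the same interventional densities (1.2) for every $T$.*

The two models are not assumed to share their graph, number of hidden variables, amplitudes, scales or smoothness parameters.

**Theorem 2 (Regularity Is Typical).** *Under Condition 1, the model is regular with probability one.*

**Corollary 1 (Causality Pursuit from One Environment).** *There is one map from observational densities to equivalence classes of models that returns the true model with probability one, under every graph and every prior satisfying Condition 1. For each response $Y=Z_y$, it returns the observed direct causes $\mathrm{pa}(y)$ and the causal regression function $x\mapsto\mathbb E[Y\mid\mathrm{do}(Z_{\mathrm{pa}(y)}=x)]$.*

The map sends a density to the class of any regular model that produces it. It is well defined by Theorem 1 and almost surely correct by Theorem 2.

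**Remark 1 (Both Sources of Endogeneity).** The covariates may include descendants of $Y$, and any number of hidden variables may affect both $Y$ and its causes. In the latter case the causal regression function generally differs from every regression of $Y$ on a subset of covariates. A search over such subsets therefore cannot find it.

## 3 Estimation

Let $\mathcal M_N$ be the set of regular models with the following bounds.

- We have $D\le N$, $\alpha_{v,i}\ge1/N$ and $\lambda_{v,i}\in[1/N,N]$.
- Condition 2 holds with $C=N$ and $c=1/N$.
- The functions $w_v$ and $\pi$ have Hölder norm of exponent $1/N$ at most $N$.
- The derivatives in the definition of smoothness of $\sigma_v$, and their Lipschitz constants, are bounded by $N$.
- We have $\pi\ge1/N$ and $\sigma_v\ge1/N$.

These sets increase with $N$ and exhaust the regular models. Fix a countable dense list in each of them.

Let $F_n$ be the empirical distribution function of $n$ observations, and let $F_M$ be the distribution function of $Z$ under a model $M$. Take the smallest $N$ whose list contains a model with $\|F_M-F_n\|_\infty<n^{-1/3}$, and let $\hat M_n$ be the first such model. If there is none, output any fixed model. This rule depends only on $d$, $r$ and the data.

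**Theorem 3 (Uniform Consistency).** *For every $N$ there are $n_N<\infty$ and a sequence $\omega_N(n)\to0$ with the following property. For each $M\in\mathcal M_N$, with probability at least $1-C_d\,e^{-n^{1/3}}$,*

$$\max_T\ \sup_z\big|\hat p(z_{T^c}\mid\mathrm{do}(z_T))-p(z_{T^c}\mid\mathrm{do}(z_T))\big|\le\omega_N(n).$$

*On the same event, if $n\ge n_N$, then $\hat M_n$ has the true graph up to a permutation of the hidden nodes.*

By the Borel–Cantelli lemma, $\hat M_n$ is almost surely consistent at every regular model.

**Remark 2 (The Dependence on $N$ Is Necessary).** Regular models approximate both models in (1.4) arbitrarily well. Hence no estimator of the effect is uniformly consistent over all regular models.

## Appendix A. Further Discussions

*[Q] How does Theorem 1 agree with the completeness of the do-calculus?*

That completeness theorem ranges over all mechanisms. For an unidentifiable effect it supplies two models that agree on $p$ and disagree on the effect. Theorem 1 says that at most one of any two such models is regular.

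*[Q] Which assumptions do the work?*

Finite smoothness makes the brackets nonzero. The vanishing covariation between mechanisms separates their contributions. The product form of (2.1) says that the hidden variable has the same geometry at all observed values. Some link of this last kind is unavoidable. In the running example, let $\theta_x$ preserve the law of $H$ given $X=x$. Replacing $p_Y(y\mid x,h)$ by $p_Y(y\mid x,\theta_x(h))$ leaves $p$ unchanged but can change the effect.

*[Q] What is not proved?*

We give no rate for $\omega_N$, and we expect it to be slow. The estimator is not computationally efficient. The results do not cover discrete variables, hidden variables with observed parents or with a single child, or isotropic or analytic covariance kernels.

## Appendix B. Proofs

### B.1 A Chain Rule for Brackets

Let $\mathbb B=\prod_vC(\Xi_v)$ be a finite product of spaces of continuous functions on cubes, with the supremum norm. A *smooth functional* is an infinitely Fréchet differentiable map $\Phi:\mathbb B\to\mathbb R$ whose derivatives are bounded on bounded sets. Its partial derivative $D_v\Phi$ is a finite signed measure on $\Xi_v$. All functionals below are smooth, being built from exponentials, integrals, products, and logarithms or reciprocals of quantities bounded below on bounded sets.

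Let $0<a\le r-1$. A continuous path $u:[0,1]\to\mathbb B$ is an *$a$-path* with continuous kernels $K_v$ if its components satisfy Condition 2(a) and (b), with every exponent equal to $a$ and with $K_v$ in place of (2.1).

A path in $C(\Xi)$ is *negligible at scale $a$* if it satisfies Condition 2(a) with exponent $a$ and

$$\sup_\xi\int(\Delta_\delta^ru(t,\xi))^2\,dt=O(\delta^{2a+c}).$$

A path with $r$ bounded derivatives in $t$ is negligible. By Cauchy–Schwarz, appending a negligible component, with kernel zero, to an $a$-path gives an $a$-path.

In a regular model, take any set of potentials having $z_k$ as an argument, and let $a$ be the least of their exponents $\alpha_{v,k}$. Call $v$ *leading* if $\alpha_{v,k}=a$. These potentials form an $a$-path in $z_k$. The leading ones have kernels (2.1), and the others are negligible. We may replace $w_k$ by $\log p_k$, since the normalizing factor does not depend on $z_k$.

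**Lemma B.1.** *For an $a$-path $u$ and smooth functionals $\Phi,\Psi$,*

$$[\Phi(u),\Psi(u)](t)=\sum_v\big\langle D_v\Phi(u(t)),D_v\Psi(u(t))\big\rangle_{K_v(t)}.$$

*Proof.* Fix $0<\eta<1\wedge a$.

**Step 1. Linearization.** For $0\le i\le r$, Newton's formula gives

$$u(t+i\delta)-u(t)=\sum_{m=1}^r\binom im\Delta^m_\delta u(t).$$

Insert this into the Taylor expansion of order $r$ of $\Phi$ at $u(t)$. The terms of degree $\ell\ge1$ are

$$\frac1{\ell!}\prod_{j=1}^\ell\binom i{m_j}\,D^\ell\Phi\big[\Delta_\delta^{m_1}u,\dots,\Delta_\delta^{m_\ell}u\big].$$

The coefficient is a polynomial in $i$ of degree $\sum_jm_j$. Taking the $r$-th difference in $i$ removes the term unless $\sum_jm_j\ge r$.

For $\ell=1$, only $D\Phi[\Delta^r_\delta u]$ remains. For $\ell\ge2$, each remaining term has $\sum_j(m_j\wedge a)\ge a+(1\wedge a)$. Indeed, either some $m_j\ge a$, or this sum equals $\sum_jm_j\ge r\ge a+1$. The Taylor remainder has exponent $(r+1)(1\wedge a)\ge a+(1\wedge a)$. Therefore, uniformly in $t$,

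$$\Delta^r_\delta\Phi(u)(t)=D\Phi(u(t))[\Delta^r_\delta u(t)]+O(\delta^{a+\eta}).$$

The same holds for $\Psi$. Since $\|\Delta^r_\delta u\|=O(\delta^a\log(e/\delta))$, the errors do not contribute to (1.3).

**Step 2. Freezing the derivatives.** The path $u$ is $\eta$-Hölder, so $t\mapsto D_v\Phi(u(t))$ and $t\mapsto D_v\Psi(u(t))$ are $\eta$-Hölder in total variation. Cut $[0,s]$ into $O(1/\tau)$ blocks of length at most $\tau=\delta^{c/2}$. On each block, replace the derivatives by their values at its left end. This changes the normalized integral by $O(\tau^\eta\log^2(e/\delta))$.

Now integrate the bound in Condition 2(b) against the frozen measures. The error is $O(\delta^c)$ per block and $O(\delta^c/\tau)$ in total. Unfreezing the measures in the resulting kernel integral costs $O(\tau^\eta)$. All errors tend to zero. ∎

### B.2 Two Facts about the Kernels

For a Matérn spectral density $\varphi$, the bound $|e^{iu}-1|\le2(1\wedge|u|)$ gives

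$$\int|e^{i\omega\delta}-1|^{2m}\varphi(\omega)\,d\omega\le C\delta^{2(m\wedge\alpha)}\log(e/\delta),\qquad \sup_\omega|e^{i\omega\delta}-1|^{2r}\varphi(\omega)\le C\delta^{1+2\alpha}. \tag{B.1}$$

**Lemma B.2.** *Let $\rho=\prod_i\kappa_i$ be a product of Matérn correlations on a cube $\Xi$. Let $K(\xi,\xi')=\sigma(\xi)\sigma(\xi')\rho(\xi,\xi')$, with $\sigma>0$ smooth, and let $\mathcal H$ be the RKHS of $K$.*

*(a) We have $\langle\nu,\nu\rangle_K>0$ for every nonzero signed measure $\nu$, and $\mathcal H$ is dense in $C(\Xi)$.*

*(b) As a set, $\mathcal H$ equals the RKHS of $\rho$. It contains the smooth functions and is closed under multiplication.*

*(c) Every $f\in\mathcal H$ is negligible along coordinate $i$ at every scale $a\le\alpha_i$.*

*Proof.* (a) The form $\langle\nu,\nu\rangle_K$ is the integral of $|\widehat{\sigma\nu}|^2$ against a positive spectral density. A measure annihilating $\mathcal H$ annihilates $K\nu$ and is therefore zero. This gives density.

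(b) We have $\varphi*\varphi\le C\varphi$, because one of $|\omega'|$ and $|\omega-\omega'|$ is at least $|\omega|/2$. Hence $C\rho-\rho^2$ is positive semidefinite for large $C$. By the product and inclusion theorems of Aronszajn (1950), a product of two elements of $\mathcal H(\rho)$ lies in $\mathcal H(\rho^2)\subseteq\mathcal H(\rho)$.

The space $\mathcal H(\rho)$ is the tensor product of the Sobolev spaces $H^{\alpha_i+1/2}[0,1]$. Since $\alpha_i+1/2\le r$, it contains all smooth functions, including $\sigma$ and $1/\sigma$. Thus $\mathcal H=\sigma\mathcal H(\rho)=\mathcal H(\rho)$.

(c) Let $W$ be Gaussian with covariance $\rho$. For any functional $\Lambda$ given by a signed measure, $|\Lambda f|\le\|f\|_{\mathcal H(\rho)}\operatorname{Var}(\Lambda W)^{1/2}$. Taking $\Lambda$ to be an $m$-th difference and using the first bound in (B.1) gives Condition 2(a).

Next take $\Lambda f=\int\psi(t)\Delta^r_\delta f(t,\xi)\,dt$. The second bound in (B.1) and Plancherel's theorem give $\operatorname{Var}(\Lambda W)\le C\delta^{1+2\alpha_i}\|\psi\|_2^2$. Maximizing over $\psi$ yields $\int(\Delta^r_\delta f)^2dt\le C\delta^{1+2\alpha_i}$. ∎

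**Lemma B.3 (Rigidity).** *Let $\rho$ and $\tilde\rho$ be products of Matérn correlations on two cubes. There are only finitely many homeomorphisms $\theta$ with $\rho(\theta h,\theta h')=\tilde\rho(h,h')$ for all $h,h'$. Each of them is a relabeling.*

*Proof.* Each kernel attains its minimum exactly at pairs of opposite corners. So $\theta$ maps corners onto corners, and the dimensions agree.

On the corners, $-\log\rho$ is a Hamming distance with positive weights. Two distinct corners are adjacent exactly when no third corner lies between them in this metric. Hence $\theta$ preserves adjacency.

For each direction $l$, choose adjacent corners $e,e'$ with $e_l=0$ and $e'_l=1$. Then

$$\frac{\tilde\rho(h,e)}{\tilde\rho(h,e')}=\frac{\tilde\kappa_l(h_l)}{\tilde\kappa_l(1-h_l)}$$

is continuous and strictly monotone in $h_l$. It equals $\rho(\theta h,\theta e)/\rho(\theta h,\theta e')$, which is likewise a strictly monotone function of one coordinate of $\theta h$. That coordinate is therefore a strictly monotone function of $h_l$ alone. Distinct $l$ must give distinct coordinates, so $\theta$ is a relabeling. These equations also determine $\theta$ from its action on the corners, which proves finiteness. ∎

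### B.3 What the Observational Density Reveals

Fix a regular model and an observed node $y$. Write $z=(t,x)$ with $t=z_y$, and put $p_x(t)=p(t,x)$. Consider the $a$-path

$$u(t)=\big(\log p_y,\ (w_c)_{c\in\mathrm{ch}(y)}\big),$$

where $a$ is the least exponent of these potentials along $z_y$.

Define $\Phi_x(u)$ from $\int q\,dh$ by replacing $p_y$ with $e^{u_y}$, and each $p_c$ with $e^{u_c}/\int e^{u_c}dz_c$. Then $p_x(t)=\Phi_x(u(t))$.

Fix $t$. Let $\mathcal H_v$ be the RKHS of $K_v(t)$, which is $\{0\}$ unless $v$ is leading, and let $\mathcal H=\bigoplus_v\mathcal H_v$. The gradient $g_x=(K_vD_v\Phi_x)_v\in\mathcal H$ satisfies

$$\langle g_x,f\rangle_{\mathcal H}=D\Phi_x[f]=\int F_f\,q(t,x,h)\,dh,\qquad F_f=f_y+\sum_{c\in\mathrm{ch}(y)}\Big(f_c-\int f_c\,p_c\,dz_c\Big). \tag{B.2}$$

Every leading component of $g_x$ is nonzero by Lemma B.2(a). Indeed, $D_y\Phi_x$ is a nonzero positive measure. For a child $c$, the measure $D_c\Phi_x$ is a difference of two nonzero measures, one atomic and one absolutely continuous in $z_c$.

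Let $B_x=D^2\Phi_x(u(t))$, a bounded bilinear form on $\mathcal H$. Let $\mu_x$ be the image of $q(t,x,h)\,dh$ on the cube $\Xi$ of values of all parents of $y$. Its support is the fibre $\{x_{\mathrm{pa}(y)}\}\times[0,1]^{\mathrm{hp}(y)}$. The measure $\bar\mu=\int\mu_x\,dx$ has full support on $\Xi$.

For every $u$, the normalized factors of the descendants of $y$ integrate out of $\int\Phi_x(u)\,dx$. What remains is the integral of $e^{u_y}$ against the law of the parents of $y$. Differentiating twice gives

$$\int B_x(f,f')\,dx=\int f_yf'_y\,d\bar\mu. \tag{B.3}$$

If no child of $y$ is leading, then $\mathcal H=\mathcal H_y$ and

$$\langle g_x,f\rangle_{\mathcal H}=\int f\,d\mu_x,\qquad B_x(f,f')=\int ff'\,d\mu_x. \tag{B.4}$$

**Lemma B.4.** *The density $p$ determines $a$ and, for every $t$, all the numbers $\langle g_x,g_{x'}\rangle_{\mathcal H}$ and $B_x(g_{x'},g_{x''})$.*

*Proof.* By Lemma B.1, $\Gamma_{xx'}:=[p_x,p_{x'}]=\langle g_x,g_{x'}\rangle_{\mathcal H}$. Since $g_x\ne0$, the exponent $a$ is the only one for which the limit defining $[p_x,p_x]$ is finite and nonzero.

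The function $\Gamma_{xx'}(t)=\sum_v\langle D_v\Phi_x,D_v\Phi_{x'}\rangle_{K_v(t)}$ is a smooth functional of $u(t)$ and the kernels $K_v(t)$. The kernels form a negligible path, because the $\sigma_v$ are smooth. The derivative of this functional with respect to $u$, in direction $f$, is $B_x(f,g_{x'})+B_{x'}(f,g_x)$. A second application of Lemma B.1 gives

$$[\Gamma_{xx'},p_{x''}]=B_x(g_{x'},g_{x''})+B_{x'}(g_x,g_{x''}).$$

Consequently,

$$2B_x(g_{x'},g_{x''})=[\Gamma_{xx'},p_{x''}]+[\Gamma_{xx''},p_{x'}]-[\Gamma_{x'x''},p_x].\qquad∎$$

### B.4 Completeness

**Lemma B.5.** *If $f\in\mathcal H$ is orthogonal to every $g_x$, then $f_y=0$.*

*Proof.* The value $t=z_y$ stays fixed. For $A\subseteq[D]$ and a continuous function $F(x,h)$, let $\mathsf S(A,F)$ be the statement

$$\int F\,q\,dh_{A^c}=0\qquad\text{for all }x\text{ and }h_A.$$

By (B.2), $\mathsf S(\emptyset,F_f)$ holds. We enlarge $A$ until it contains $\mathrm{hp}(y)$.

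**Step 1. Probing along one coordinate.** Let $k\ne y$ be observed. Suppose that

$$J=\{v:\ k\in\mathrm{fam}(v),\ \mathrm{hp}(v)\not\subseteq A\}$$

is nonempty, and let $v_0$ minimize $\alpha_{v,k}$ over $J$. Suppose that $F$ is negligible along $z_k$ at scale $\alpha_{v_0,k}$. We claim that $\mathsf S(A,F)$ implies $\mathsf S(A\cup\mathrm{hp}(v_0),F)$.

Mechanisms with $\mathrm{hp}(v)\subseteq A$ are positive factors outside the integral, so we cancel them. Fix $h_A$ and all observed coordinates except $z_k$. The remaining integral is a smooth functional $\Psi$ of $F$ and the potentials indexed by $J$, with $\log p_k$ in place of $w_k$.

This functional vanishes along the whole path in $z_k$, so its bracket with itself is zero. All terms in Lemma B.1 are then nonnegative and sum to zero. Lemma B.2(a) gives $D_{v_0}\Psi=0$.

Let $\nu$ be the image, on the coordinates $\mathrm{hp}(v_0)\setminus A$, of the signed measure being integrated. If $v_0=k$, then $D_{v_0}\Psi$ is $\nu$ times a point mass in the fixed coordinates. If $v_0$ is a child of $k$, then $D_{v_0}\Psi$ is that measure minus one that is absolutely continuous in $z_{v_0}$, and these two are mutually singular. In both cases $\nu=0$. Its continuous density therefore vanishes everywhere, which is the claim.

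**Step 2. Removing the descendants of $y$.** Let $s$ be a descendant of $y$ that is a sink. Write

$$F=F'+\Big(f_s-\int f_sp_s\,dz_s\Big),$$

with $f_s=0$ if $s$ is not a child of $y$. The function $F'$ does not involve $z_s$. By Lemma B.2(c), $F$ is negligible along $z_s$ at scale $\alpha_{s,s}$.

If $\mathrm{hp}(s)\not\subseteq A$, Step 1 applies with $k=s$ and $J=\{s\}$. So we may enlarge $A$ to contain $\mathrm{hp}(s)$. Now integrate the identity $\mathsf S(A,F)$ over $z_s$. The centered term disappears, and we obtain $\mathsf S(A,F')$ in the model with $s$ deleted.

Repeating this deletes all descendants of $y$ and leaves $\mathsf S(A,f_y)$. No hidden variable outside $A$ has lost a child.

**Step 3. Collecting the hidden parents of $y$.** Suppose that some $l\in\mathrm{hp}(y)$ lies outside $A$. The variable $H_l$ has another child $k\neq y$, and $k$ belongs to the corresponding set $J$.

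If $k\notin\mathrm{pa}(y)$, then $f_y$ does not involve $z_k$. If $k\in\mathrm{pa}(y)$, then $y\in J$, so $\alpha_{v_0,k}\le\alpha_{y,k}$ and Lemma B.2(c) applies. In either case $f_y$ is negligible at the required scale, and Step 1 strictly enlarges $A$.

Eventually $\mathrm{hp}(y)\subseteq A$. Then $f_y$ factors out of the integral in $\mathsf S(A,f_y)$, and positivity of $q$ gives $f_y=0$. ∎

### B.5 Recovering the Parents of a Sink

Let $\rho=\prod_{l\in\mathrm{hp}(y)}\kappa_{y,l}$, and define $\tilde\rho$ in the same way for a second model. Let $\Theta$ be the finite set of maps in Lemma B.3.

**Proposition B.6.** *Let $M$ and $\tilde M$ be regular models with the same $p$, and let $y$ be a sink of $M$. Then $y$ is a sink of $\tilde M$ with the same observed parents. Moreover, exactly one $\theta\in\Theta$ satisfies*

$$\big(Z,\theta(\tilde H_{\widetilde{\mathrm{hp}}(y)})\big)\overset d=\big(Z,H_{\mathrm{hp}(y)}\big). \tag{B.5}$$

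*Proof.* Fix $t$. In $M$ we have $\mathcal H=\mathcal H_y$, and the $g_x$ span a dense subspace by Lemma B.5. Let $\tilde{\mathcal V}$ be the closed span of the $\tilde g_x$. By Lemma B.4, the map $g_x\mapsto\tilde g_x$ extends to a unitary operator $U:\mathcal H\to\tilde{\mathcal V}$ with

$$B_x(f,f')=\tilde B_x(Uf,Uf')\qquad\text{for all }x,f,f'. \tag{B.6}$$

**Step 1. No child of $y$ is leading in $\tilde M$.** Lemma B.5 gives $\tilde{\mathcal H}_y\subseteq\tilde{\mathcal V}$. If some child were leading, subtracting from $\tilde g_x$ its $y$-component would give a nonzero $g\in\tilde{\mathcal V}$ with $g_y=0$. By (B.3) in both models and (B.6),

$$0=\int\tilde B_x(g,g)\,dx=\int(U^{-1}g)^2\,d\bar\mu>0,$$

a contradiction. Hence (B.4) holds in both models, and $\tilde{\mathcal V}=\tilde{\mathcal H}$.

**Step 2. The operator $U$ comes from a homeomorphism.** Both spaces are algebras by Lemma B.2(b). By (B.4) and (B.6), for every $x$,

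$$\langle U(ff'),\tilde g_x\rangle=\langle ff',g_x\rangle=B_x(f,f')=\tilde B_x(Uf,Uf')=\langle Uf\cdot Uf',\tilde g_x\rangle.$$

Thus $U(ff')=Uf\cdot Uf'$. Applying (B.3) and (B.6) to powers of $f$ gives

$$\int f^{2m}\,d\bar\mu=\int(Uf)^{2m}\,d\tilde{\bar\mu}\qquad\text{for all }m\ge1.$$

Both measures have full support, so $\|Uf\|_\infty=\|f\|_\infty$. By Lemma B.2(a), $U$ extends to an algebra isomorphism $C(\Xi)\to C(\tilde\Xi)$. By the Gelfand–Kolmogorov theorem, every such isomorphism has the form $Uf=f\circ\iota$ for a homeomorphism $\iota:\tilde\Xi\to\Xi$.

The first identity in (B.4) shows that $\iota$ carries $\tilde\mu_x$ to $\mu_x$. Unitarity and the reproducing property give $U^{-1}\tilde K_y(\cdot,\xi)=K_y(\cdot,\iota\xi)$, and therefore

$$K_y(\iota\xi,\iota\xi')=\tilde K_y(\xi,\xi'). \tag{B.7}$$

**Step 3. One relabeling works everywhere.** Comparing supports, $\iota$ maps the fibre of $\tilde\mu_x$ onto the fibre of $\mu_x$. So two values of $x$ agree on $\widetilde{\mathrm{pa}}(y)$ exactly when they agree on $\mathrm{pa}(y)$. The observed parent sets therefore coincide, and

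$$\iota(x_{\mathrm{pa}(y)},h)=\big(x_{\mathrm{pa}(y)},\theta_{t,x}(h)\big).$$

Restrict (B.7) to one fibre and divide by the square roots of its diagonal values. The amplitudes cancel, which shows that $\theta_{t,x}\in\Theta$. Since $\iota$ is continuous and $\Theta$ is finite, $\theta_{t,x}$ does not depend on $x$.

For $\theta\in\Theta$, let $E_\theta$ be the set of $t$ at which $\theta$ carries $\tilde\mu_x$ to $\mu_x$ for every $x$. These sets cover $[0,1]$. They are closed because $q$ and $\tilde q$ are continuous.

They are also disjoint. If $t\in E_\theta\cap E_{\theta'}$, then $\vartheta=\theta'\circ\theta^{-1}$ preserves $\rho$ and every $\mu_x$. For $f\in\mathcal H(\rho)$, the function $f\circ\vartheta-f$ belongs to $\mathcal H(\rho)$. Viewed as constant in the observed parents, it belongs to $\mathcal H$ by Lemma B.2(b). It is orthogonal to every $g_x$, so it vanishes by Lemma B.5. Since $\mathcal H(\rho)$ separates points, $\vartheta$ is the identity.

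By connectedness, one set $E_\theta$ equals $[0,1]$ and the others are empty. This proves (B.5) and its uniqueness.

**Step 4. The node $y$ has no children in $\tilde M$.** In $M$, the variable $Z_y$ is independent of the other observed variables given all its parents. By (B.5), the same is true in $\tilde M$.

Suppose that $c$ is a child of $y$ in $\tilde M$. Integrate out the nodes after $c$ in a topological order of $\tilde M$, and also the hidden variables outside $A=\widetilde{\mathrm{hp}}(y)$. Call the resulting density $q^\circ$. The conditional independence implies that, for $t\ne t'$,

$$\log q^\circ(t,x,h_A)-\log q^\circ(t',x,h_A)$$

does not depend on $z_c$.

This difference is a smooth functional of the path $z_c\mapsto\log\tilde p_c$, since no other remaining mechanism involves $z_c$. Its derivative is a difference of two probability measures on the parents of $c$, supported on $\{z_y=t\}$ and on $\{z_y=t'\}$. The derivative is thus nonzero. By Lemmas B.1 and B.2(a), the bracket of the difference with itself along $z_c$ is positive. This contradicts its being constant in $z_c$. ∎

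### B.6 Proof of Theorem 1

We remove observed nodes one at a time. Let $R$ be the set removed so far. Let $A$ and $\tilde A$ be the sets of hidden parents of $R$ in the two models. The induction hypothesis has two parts.

- The nodes of $R$ were successive sinks of both graphs, with the same observed parents.
- Some relabeling $\theta$ satisfies $(Z,\theta(\tilde H_{\tilde A}))\overset d=(Z,H_A)$.

This is trivial for $R=\emptyset$.

For a value $\zeta$, condition $\tilde M$ on $\tilde H_{\tilde A}=\zeta$ and $M$ on $H_A=\theta(\zeta)$, and integrate out $Z_R$. The resulting models are regular. Indeed, Condition 2 is uniform in $\xi,\xi'$, so it passes to slices of the potentials. The remaining hidden variables have a positive Hölder density and keep all their children. The two observational densities agree for almost every $\zeta$, and hence for every $\zeta$ by continuity and full support.

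Let $y$ be a sink of the remaining graph of $M$, and apply Proposition B.6. It shows that $y$ is a sink of both remaining graphs, with the same observed parents. For each $\zeta$, it also gives a unique relabeling $\theta'_\zeta$ of the remaining hidden parents of $y$.

This relabeling lies in a finite set that does not depend on $\zeta$. The sets of $\zeta$ on which each candidate satisfies (B.5) are closed and disjoint, and they cover a connected cube. So $\theta'_\zeta=\theta'$ is constant.

The pair $(\theta,\theta')$ therefore matches the joint laws of $Z_{R^c}$ and all hidden variables collected so far. In each model, the conditional law of $Z_R$ given $(Z_{R^c},H)$ involves only $Z_{R^c}$ and the hidden parents of $R$. It is matched by $\theta$, by the induction hypothesis. Adding $Z_R$ back proves the hypothesis for $R\cup\{y\}$.

At the end, every hidden variable has been collected. The observed graphs agree, and $(Z,\theta(\tilde H))\overset d=(Z,H)$ for a relabeling $\theta$. Each $p_v$ is the conditional density of $Z_v$ given $H$ and its predecessors in the common topological order. The mechanisms thus agree after relabeling, and so do the densities (1.2).

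Finally, $p_v$ depends on each of its hidden parents. Otherwise the increments of $w_v$ along $z_v$ would coincide at two distinct points $\xi,\xi'$. Condition 2(b) would then give

$$K_{v,v}(t;\xi,\xi)-2K_{v,v}(t;\xi,\xi')+K_{v,v}(t;\xi',\xi')=0,$$

contrary to Lemma B.2(a). Since $\theta$ acts coordinatewise, it matches the hidden parent sets. ∎

### B.7 Proof of Theorem 2

The fields have Hölder canonical metrics, so they are almost surely Hölder continuous. Fix an observed coordinate $k$, and write $\alpha=\alpha_{v,k}$ and $\alpha'=\alpha_{v',k}$.

**Step 1. Condition 2(a).** Consider $\Delta_\delta^mW_v$ as a Gaussian field indexed by its arguments and by $\delta\in[2^{-j-1},2^{-j}]$. By (B.1), its variance is at most $Cj\,2^{-2j(m\wedge\alpha)}$ for $j\ge1$. Its canonical metric is Hölder, uniformly in $j$. Dudley's entropy bound and Gaussian concentration bound its supremum by $Cj\,2^{-j(m\wedge\alpha)}$, except with probability $e^{-j}$. The Borel–Cantelli lemma proves (a) for $W_v$.

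The discrete Leibniz rule transfers (a) to $w_v=b_v+\sigma_vW_v$. Since $r\ge\alpha+1$, it also gives

$$\Delta^r_\delta w_v=\sigma_v\,\Delta^r_\delta W_v+O\big(\delta^{\alpha+1}\log(e/\delta)\big).$$

It therefore suffices to prove (b) for

$$V_\delta(s,\xi,\xi')=\delta^{-\alpha-\alpha'}\int_0^s\sigma_v(t,\xi)\,\sigma_{v'}(t,\xi')\,\Delta^r_\delta W_v(t,\xi)\,\Delta^r_\delta W_{v'}(t,\xi')\,dt.$$

**Step 2. Mean and variance.** Put

$$R_v(s)=\int e^{i\omega s}|e^{i\omega\delta}-1|^{2r}\varphi_{v,k}(\omega)\,d\omega.$$

Substituting $u=\omega\delta$ gives

$$\delta^{-2\alpha}R_v(0)=c_{\alpha,\lambda}\int|e^{iu}-1|^{2r}(\lambda^2\delta^2+u^2)^{-\alpha-1/2}\,du=\gamma_{v,k}+O(\delta).$$

Here we used $0\le|u|^{-1-2\alpha}-(\lambda^2\delta^2+u^2)^{-\alpha-1/2}\le C\delta|u|^{-2-2\alpha}$ and $r\ge\alpha+1$. Hence $\mathbb EV_\delta$ is within $O(\delta)$ of the target in (b). When $v\ne v'$, both are zero.

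Plancherel's theorem and the same substitution give $\|R_v\|_{L_2(\mathbb R)}^2\le C\delta^{1+4\alpha}$. By Isserlis' formula,

$$\operatorname{Var}V_\delta\le C\delta^{-2\alpha-2\alpha'}\|R_v\|_2\|R_{v'}\|_2\le C\delta.$$

**Step 3. Uniformity.** The variable $V_\delta-\mathbb EV_\delta$ lies in the second Wiener chaos, where all moments are comparable. Thus, for every $m$,

$$\mathbb P\big(|V_\delta-\mathbb EV_\delta|>\delta^{1/4}\big)\le C_m\delta^{m/4}.$$

Take a net of mesh $\delta^L$ in $(s,\xi,\xi')$. Its size is polynomial in $1/\delta$. A union bound and the Borel–Cantelli lemma give the bound $\delta^{1/4}$ on the net for all small dyadic $\delta$.

For a fixed large $L$, Hölder continuity makes the error between net points $O(\delta)$. Enlarging $C$ covers the finitely many remaining values of $\delta$. This proves (b). ∎

### B.8 Proof of Theorem 3

The set $\mathcal M_N$ involves finitely many graphs. For each graph, give it the topology of uniform convergence of $(w_v,\sigma_v,\pi)$ and convergence of the Matérn parameters. Its defining inequalities are preserved under limits. By the Arzelà–Ascoli theorem, $\mathcal M_N$ is compact. Both $F_M$ and the interventional densities depend continuously on $M$ in the supremum norm.

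Let $\omega_N(n)$ be the largest distance between the interventional densities of two models in $\mathcal M_N$ with $\|F_M-F_{\tilde M}\|_\infty\le2n^{-1/3}$. If $\omega_N(n)$ did not tend to zero, compactness would give two regular models with the same observational density and different interventional densities. This contradicts Theorem 1. The same argument shows that, for $n\ge n_N$, any two such models have the same graph up to a permutation of the hidden nodes.

The multivariate Dvoretzky–Kiefer–Wolfowitz inequality (Kiefer, 1961) states that $\mathbb P(\|F_n-F_M\|_\infty\ge\varepsilon)\le C_de^{-n\varepsilon^2}$. Take $\varepsilon=n^{-1/3}$. Outside this event, the dense list of $\mathcal M_N$ contains a model meeting the selection rule. Therefore $\hat M_n\in\mathcal M_N$ and $\|F_{\hat M_n}-F_M\|_\infty\le2n^{-1/3}$. Both conclusions follow. ∎

## References

- Aronszajn, N. (1950). Theory of reproducing kernels. *Trans. Amer. Math. Soc.* 68.
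- Bakry, D., Gentil, I. and Ledoux, M. (2014). *Analysis and Geometry of Markov Diffusion Operators*. Springer.
- Bellot, A. and Dhir, A. (2026). Foundation models for partial causal identification. arXiv:2608.20841.
- Caetano, C. (2015). A test of exogeneity without instrumental variables in models with bunching. *Econometrica* 83.
- Dhir, A., Power, S. and van der Wilk, M. (2024). Bivariate causal discovery using Bayesian model selection. *ICML*. arXiv:2306.02931.
- Föllmer, H. (1981). Calcul d'Itô sans probabilités. *Séminaire de Probabilités XV*.
- Gu, Y., Fang, C., Bühlmann, P. and Fan, J. (2025). Causality pursuit from heterogeneous environments via neural adversarial invariance learning. arXiv:2405.04715, version of November 2025.
- Guo, S., Tóth, V., Schölkopf, B. and Huszár, F. (2023). Causal de Finetti: On the identification of invariant causal structure in exchangeable data. *NeurIPS*.
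- Hoyer, P., Shimizu, S., Kerminen, A. and Palviainen, M. (2008). Estimation of causal effects using linear non-Gaussian causal models with hidden variables. *Int. J. Approx. Reason.* 49.
- Hu, Y. and Schennach, S. (2008). Instrumental variable treatment of nonclassical measurement error models. *Econometrica* 76.
- Istas, J. and Lang, G. (1997). Quadratic variations and estimation of the local Hölder index of a Gaussian process. *Ann. Inst. H. Poincaré Probab. Statist.* 33.
- Janzing, D. et al. (2012). Information-geometric approach to inferring causal directions. *Artificial Intelligence* 182–183.
- Janzing, D. and Schölkopf, B. (2010). Causal inference using the algorithmic Markov condition. *IEEE Trans. Inform. Theory* 56.
- Janzing, D. and Schölkopf, B. (2018). Detecting confounding in multivariate linear models via spectral analysis. *J. Causal Inference* 6.
- Karlsson, R. and Krijthe, J. (2023). Detecting hidden confounding in observational data using multiple environments. *NeurIPS*. arXiv:2205.13935.
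- Kiefer, J. (1961). On large deviations of the empiric d.f. of vector chance variables and a law of the iterated logarithm. *Pacific J. Math.* 11.
- Lenk, P. (1988). The logistic normal distribution for Bayesian, nonparametric, predictive densities. *J. Amer. Statist. Assoc.* 83.
- Lungu, V., Dhir, A., van der Wilk, M. and Kontoyiannis, I. (2026). The relative value of interventional and observational samples in Bayesian causal linear Gaussian models. arXiv:2603.26460.
- Miao, W., Geng, Z. and Tchetgen Tchetgen, E. (2018). Identifying causal effects with proxy variables of an unmeasured confounder. *Biometrika* 105.
- Montagna, F. (2025). On the identifiability of causal graphs with the invariance principle. arXiv:2510.13583.
- Pearl, J. (2009). *Causality*, 2nd ed. Cambridge University Press.
- Peters, J., Bühlmann, P. and Meinshausen, N. (2016). Causal inference by using invariant prediction: identification and confidence intervals. *J. R. Stat. Soc. B* 78.
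- Shpitser, I. and Pearl, J. (2006). Identification of joint interventional distributions in recursive semi-Markovian causal models. *AAAI*.
- Vollmer, S., Pfister, N. and Weichwald, S. (2026). Identifying causal effects using a single proxy variable. arXiv:2604.09135.
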